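\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Graphs with few Hamiltonian Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hamiltonian decomposition of a graph is a partition of its edge set into hamiltonian cycles. Thomason proved in 1978 that a $2k$-regular multigraph on at least three vertices which has one such decomposition has at least $4\cdot 7\cdots(3k-2)$ of them. We determine the true minimum for every $k$: it is $(k!)^2$. We also show that the minimum number of hamiltonian cycles in these graphs is $k^3$, and that the minimum number through a given edge is $k^2$. For graphs on more than $k$ vertices, and so for all simple graphs, we obtain at least $2^{\binom k2+1}$ decompositions when $k\ge2$. This exponent is correct up to a factor $O(\log k)$. The bound follows from an extension of Thomason's parity theorem from two cycles to $k$ cycles: if the edges at one vertex and fewer than $\binom k2$ further edges are assigned to the cycles in advance, then the number of completions is even. For bipartite graphs on at least $2k$ vertices, $\binom k2$ can be replaced by $k(k-1)$. Both thresholds are best possible for every $k\ge 2$.
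\end{abstract}

\section{Introduction}
\label{sec:intro}

In 1969, Sloane~\cite{Sl69} proved that a graph with two edge-disjoint hamiltonian cycles contains a third hamiltonian cycle. A partition of the edge set of a graph into hamiltonian cycles is a \emph{hamiltonian decomposition}, and we call a graph admitting one \emph{decomposable}. Here and throughout, graphs may have parallel edges, which are regarded as distinct, but no loops. Strengthening Sloane's result, Thomason~\cite{Th78} showed in 1978 that in a 4-regular graph of order at least~3, any two edges lie on a common cycle in an even number of hamiltonian decompositions. Thus no such graph has exactly one decomposition. What happens for larger degrees? Thomason deduced that in a decomposable $2k$-regular graph of order at least~3, every edge lies on at least $3k-2$ hamiltonian cycles, that there are at least $k(3k-2)$ hamiltonian cycles in total, and that there are at least $4\cdot7\cdots(3k-2)$ hamiltonian decompositions. These bounds are sharp for $k=2$. They leave open the following question.

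\bigskip
\noindent\textbf{Problem.} \emph{How few hamiltonian decompositions, and how few hamiltonian cycles, can a decomposable $2k$-regular graph of order at least $3$ have?} \hfill $(\mathfrak D)$
\bigskip

For dense simple graphs much is known. Glebov, Luria, and Sudakov~\cite{GLS17} proved that for fixed $c>1/2$ and even $r\ge cn$, a simple $r$-regular graph of order $n$ has $((1+o(1))r/e^2)^{rn/2}$ hamiltonian decompositions. Without a density assumption we are not aware of any improvement of Thomason's bound on the number of decompositions, even for simple graphs. Parity results related to his, concerning spanning trees and other connected subgraphs with prescribed degrees, were obtained by Berman~\cite{Be86}; see also Cameron and Edmonds~\cite{CE99}.

We proceed in two steps. In Section~\ref{sec:parity} we prove a parity theorem for decompositions into $k$ spanning trees with prescribed degrees, and specialise it to hamiltonian decompositions. Its point is that the number of edges which may be assigned to the cycles in advance grows quadratically with~$k$. Section~\ref{sec:results} contains the consequences. In Section~\ref{sub:exact} we solve $(\mathfrak D)$ for every $k$, replacing Thomason's three bounds by the exact values $k^2$, $k^3$, and $(k!)^2$. In Section~\ref{sub:simple} we show that graphs of order greater than $k$, among them all simple graphs, have at least $2^{\binom k2+1}$ decompositions, whereas Thomason's bound is $2^{O(k\log k)}$. In Section~\ref{sub:sharp} we use Walecki's decomposition of the complete graph to prove that the parity theorem is best possible. We close in Section~\ref{sub:remarks} with a comparison of the bounds and the gap that remains for simple graphs.

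\section{A parity theorem}
\label{sec:parity}

We write $[k]=\{1,\dots,k\}$. A \emph{colouring} of a set of edges is a map from this set to $[k]$; it need not be proper. We identify spanning subgraphs with their edge sets.

\subsection{Decompositions into spanning trees}

Up to a scaling of its columns, the matrix in the next proof is Kalai's hyperconnectivity matrix~\cite{Ka85} with some rows altered. The kernel vectors we use are the standard ones for that matrix and for its bipartite version, for which see Kalai, Nevo, and Novik~\cite{KNN16}. Expanding a determinant over decompositions into spanning trees is a technique used by White and Whiteley~\cite{WW87}.

\begin{lemma}\label{lem:trees}
Let $k\ge2$, let $H$ be a graph with $N$ vertices and $k(N-1)$ edges, and let $\pi$ be a colouring of a set $P\subseteq E(H)$. Suppose that one of the following holds.
\begin{enumerate}
\item $N\ge k$ and $|P|<\binom k2$.
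\item $H$ is bipartite, one of its two parts has at least $k$ vertices, and $|P|<k(k-1)$.
\end{enumerate}
Let an integer $\delta(w,c)\ge0$ be given for each $w\in V(H)$ and $c\in[k]$. Then there is an even number of colourings of $E(H)$ which extend $\pi$ and in which, for every $c$, the edges of colour $c$ form a spanning tree having degree $\delta(w,c)$ at each vertex $w$.
\end{lemma}

\begin{proof}
Put $V=V(H)$. We work over the field $K$ of rational functions over $\mathbb F_2$ in indeterminates $x_{w,c}$, where $w\in V$ and $c\in[k]$. Say that a colour $c$ is \emph{allowed} for an edge $e$ if $e\notin P$ or $\pi(e)=c$. Let $M$ be the following matrix, with rows indexed by $E(H)$ and columns by $V\times[k]$. If $e$ has ends $u$ and $w$, then for each colour $c$ allowed for $e$, the row of $e$ has the entry $x_{u,c}x_{w,c}$ in the columns $(u,c)$ and $(w,c)$. All other entries are~0. Fix a vertex $z$ and delete the $k$ columns $(z,c)$. We obtain a square matrix $M'$ of order $k(N-1)$.

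We first compute $\det M'$. As there are no signs in characteristic~2, Laplace expansion along the $k$ blocks of columns gives
\[
\det M'=\sum_{(T_1,\dots,T_k)}\ \prod_{c=1}^k \det M\big[T_c,\ (V\setminus\{z\})\times\{c\}\big],
\]
where the sum is over all ordered partitions of $E(H)$ into $k$ sets of size $N-1$. The factor belonging to $c$ is~0 unless $c$ is allowed for all edges of $T_c$. If it is, then the submatrix is the incidence matrix of $T_c$ with the column of $z$ deleted and with the row of each edge $uw$ multiplied by $x_{u,c}x_{w,c}$. Over $\mathbb F_2$, this reduced incidence matrix has determinant~1 if $T_c$ is a spanning tree, and~0 otherwise. Hence
\begin{equation}\label{eq:det}
\det M'=\sum_{(T_1,\dots,T_k)}\ \prod_{c=1}^k\prod_{w\in V}x_{w,c}^{\deg_{T_c}(w)},
\end{equation}
where the sum is now over those colourings extending $\pi$ whose colour classes $T_1,\dots,T_k$ are spanning trees. Modulo~2, the number in the statement is the coefficient of $\prod_{w,c}x_{w,c}^{\delta(w,c)}$ in~\eqref{eq:det}. It therefore suffices to prove that $\det M'=0$.

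For $w\in V$ let $x_w=(x_{w,1},\dots,x_{w,k})^{\mathsf T}$. The entries of these vectors are distinct indeterminates, so any $k$ of them form a basis of $K^k$. Denote by $W$ the space of all vectors in $K^{V\times[k]}$ which are annihilated by every row of $M$ belonging to an edge outside $P$.

Suppose that condition~1 holds. For a symmetric $k\times k$ matrix $S$ over $K$, define a vector $p^S$ by
\[
p^S_{w,c}=\frac{(Sx_w)_c}{x_{w,c}}.
\]
If $e\notin P$ has ends $u$ and $w$, then
\[
(Mp^S)_e=\sum_{c=1}^k x_{u,c}x_{w,c}\big(p^S_{u,c}+p^S_{w,c}\big)=x_w^{\mathsf T}Sx_u+x_u^{\mathsf T}Sx_w=0,
\]
since the last two terms are equal. So $p^S\in W$. The map $S\mapsto p^S$ is linear, and it is injective because $N\ge k$. Thus $\dim W\ge\binom{k+1}2=\binom k2+k>|P|+k$.

Now suppose that condition~2 holds, and let $X$ and $Y$ be the parts of $H$, with $|X|\ge k$. For an arbitrary $k\times k$ matrix $S$ over $K$, define $p^S_{w,c}$ as above if $w\in X$, and with $S^{\mathsf T}$ in place of $S$ if $w\in Y$. If $e\notin P$ has ends $u\in X$ and $w\in Y$, then
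\[
(Mp^S)_e=x_w^{\mathsf T}Sx_u+x_u^{\mathsf T}S^{\mathsf T}x_w=0.
\]
The linear map $S\mapsto p^S$ is injective because $|X|\ge k$. Thus $\dim W\ge k^2>|P|+k$.

In both cases, the rows of the edges in $P$ impose at most $|P|$ linear conditions on a vector $p\in W$, and the equations $p_{z,c}=0$ for $c\in[k]$ impose at most $k$ more. Some non-zero $p\in W$ satisfies all of them. Omitting its coordinates $(z,c)$ gives a non-zero vector in the kernel of $M'$, so $\det M'=0$.
\end{proof}

\subsection{Decompositions into hamiltonian cycles}

A colouring of the edges of a $2k$-regular graph is \emph{hamiltonian} if each of its $k$ colour classes is a hamiltonian cycle. We denote by $E_v$ the set of edges incident with a vertex~$v$.

\begin{theorem}\label{thm:parity}
Let $k\ge2$, let $G$ be a $2k$-regular graph of order $n$, let $v\in V(G)$, and let $P\subseteq E(G-v)$. Suppose that one of the following holds.
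\begin{enumerate}
\item $n\ge k+1$ and $|P|<\binom k2$.
\item $G$ is bipartite, $n\ge2k$, and $|P|<k(k-1)$.
\end{enumerate}
Then every colouring of $E_v\cup P$ extends to an even number of hamiltonian colourings of~$G$.
\end{theorem}

\begin{proof}
We may assume that there is at least one extension. Since $n\ge3$, each colour $c$ then occurs on exactly two edges of $E_v$, and these lead to distinct vertices $a_c$ and $b_c$. The graph $H=G-v$ has $N=n-1$ vertices and $kn-2k=k(N-1)$ edges. An extension is hamiltonian if and only if, for every $c$, the edges of colour $c$ in $H$ form a hamiltonian $a_cb_c$-path of $H$, i.e.\ a spanning tree with degree~1 at $a_c$ and $b_c$ and degree~2 elsewhere.

Under condition~1 we have $N\ge k$. Under condition~2, the part of $G$ not containing $v$ has $n/2\ge k$ vertices. In either case Lemma~\ref{lem:trees} applies.
\end{proof}

For $k=2$ we recover Thomason's theorem, which we need in the following form.

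\begin{lemma}[Thomason~\cite{Th78}]\label{lem:thomason}
Let $G$ be a $4$-regular graph of order at least~$3$, and let $e$ and $f$ be distinct edges of $G$. Then the number of hamiltonian decompositions of $G$ is even, and so is the number of those in which $e$ and $f$ lie on the same cycle.
\end{lemma}

\begin{proof}
Fix a vertex $v$. By Theorem~\ref{thm:parity} with $P=\emptyset$, each of the three partitions of $E_v$ into two pairs is induced by an even number of decompositions. This gives the first statement. The decompositions in which $e$ and $f$ lie on different cycles correspond to the partitions of the edges of $G-e-f$ into a first hamiltonian path, joining the ends of $e$, and a second one, joining the ends of $f$. Their number is even by Lemma~\ref{lem:trees} with $k=2$ and $P=\emptyset$. The second statement follows by subtraction.
\end{proof}

\section{Results}
\label{sec:results}

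Let $d(G)$ be the number of hamiltonian decompositions of a graph $G$. We pass from parity to counting by means of an elementary lemma.

\begin{lemma}\label{lem:count}
Let $t\ge0$ be an integer and $\mathcal F$ a non-empty family of colourings of a set $E$. Suppose that for every $\varphi\in\mathcal F$ and every $P\subseteq E$ with $|P|<t$, some other member of $\mathcal F$ agrees with $\varphi$ on $P$. Then $|\mathcal F|\ge2^t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $t\ge1$. Taking $P=\emptyset$, we find two members $\varphi_1,\varphi_2$ of $\mathcal F$ which differ on some $e\in E$. For $i\in\{1,2\}$, the family $\{\varphi\in\mathcal F:\varphi(e)=\varphi_i(e)\}$ satisfies the hypothesis with $t-1$ in place of $t$, as one sees by adding $e$ to $P$. These two families are disjoint, and each has at least $2^{t-1}$ members.
\end{proof}

\subsection{Sharp forms of Thomason's bounds}
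\label{sub:exact}

We call a hamiltonian cycle of $G$ \emph{extendable} if it belongs to a hamiltonian decomposition of $G$. Let $kK_3$ be the graph on three vertices in which any two vertices are joined by $k$ edges. The next theorem solves $(\mathfrak D)$. Thomason obtained his bound $3k-2$ by redecomposing the union of two cycles, and this is the first step of our proof. The remaining cycles come from unions of three.

\begin{theorem}\label{thm:exact}
Let $k\ge1$ and let $G$ be a decomposable $2k$-regular graph of order at least~$3$.
\begin{enumerate}
\item Every edge of $G$ lies on at least $k^2$ extendable hamiltonian cycles.
\item $G$ has at least $k^3$ extendable hamiltonian cycles.
\item $d(G)\ge(k!)^2$.
\end{enumerate}
The graph $kK_3$, in which every hamiltonian cycle is extendable, attains all three bounds.
\end{theorem}

\begin{proof}
Let $e\in E(G)$ and let $\{H_1,\dots,H_k\}$ be a hamiltonian decomposition with $e\in H_1$. For $I\subseteq\{2,\dots,k\}$, let $\mathcal C_I$ be the set of extendable cycles $C$ through $e$ for which
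\[
\{i\ge2: C\cap H_i\ne\emptyset\}=I.
\]
These sets are pairwise disjoint, and $\mathcal C_\emptyset=\{H_1\}$.

For $i\ge2$, let $\mathcal A_i$ be the set of cycles $A\ne H_1$ through $e$ which belong to a hamiltonian decomposition of the 4-regular graph $H_1\cup H_i$. Each such cycle is extendable in $G$ and contains an edge of $H_i$, so $\mathcal A_i\subseteq\mathcal C_{\{i\}}$. A decomposition of $H_1\cup H_i$ is determined by its cycle through $e$. Thus Lemma~\ref{lem:thomason} shows that $|\mathcal A_i|$ is odd, and that every edge $f\in H_i$ lies on an even number of members of $\mathcal A_i$. Consequently,
\begin{equation}\label{eq:different}
\text{the non-empty sets $A\cap H_i$, where $A\in\mathcal A_i$, are not all equal.}
\end{equation}
In particular $|\mathcal A_i|\ne1$, and so $|\mathcal C_{\{i\}}|\ge3$.

Next we show that $|\mathcal C_{\{i,j\}}|\ge2$ whenever $2\le i<j\le k$. Take any $A\in\mathcal A_i$ and any $f\in A\cap H_i$. In the decomposition $\{A,H_j\}$ of the 4-regular graph $A\cup H_j$, the edges $e$ and $f$ lie on the same cycle. By Lemma~\ref{lem:thomason}, this graph has another decomposition $\{C,C'\}$ with $e,f\in C$. As $C\ne A$, the cycle $C$ contains an edge of $H_j$. The cycles $C$, $C'$, $(H_1\cup H_i)\setminus A$, and $H_\ell$ for $\ell\notin\{1,i,j\}$ form a hamiltonian decomposition of $G$. We have therefore found
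\begin{equation}\label{eq:three}
C\in\mathcal C_{\{i,j\}}\quad\text{with}\quad f\in C\cap H_i\subseteq A\cap H_i.
\end{equation}
So $\mathcal C_{\{i,j\}}$ is non-empty. Suppose it has only one member $C$. Then~\eqref{eq:three} holds for this $C$ and all choices of $A$ and $f$. This gives $A\cap H_i=C\cap H_i$ for every $A\in\mathcal A_i$, contradicting~\eqref{eq:different}.

The number of extendable cycles through $e$ is thus at least
\[
1+3(k-1)+2\binom{k-1}2=k^2,
\]
which is statement~1. Summing over the $2k$ edges at a vertex counts every extendable cycle twice, and statement~2 follows.

We prove statement~3 by induction on $k$; it is trivial for $k=1$. For $k\ge2$, deleting the edges of an extendable cycle $C$ leaves a decomposable $(2k-2)$-regular graph $G-C$ of the same order. Every decomposition of $G$ has exactly one cycle through $e$. Summing over the extendable cycles through $e$, we obtain
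\[
d(G)=\sum_C d(G-C)\ge k^2\,((k-1)!)^2=(k!)^2.
\]

Finally, a hamiltonian cycle of $kK_3$ consists of one edge from each of the three classes of parallel edges. There are $k^3$ such cycles, all are extendable, and $k^2$ of them contain a given edge. A decomposition is given by bijections from the first class to the second and to the third, so $d(kK_3)=(k!)^2$.
\end{proof}

Applying statement~2 to the union of $k$ edge-disjoint hamiltonian cycles, we obtain the sharp form of Sloane's theorem for every $k$.

\begin{observation}
A graph of order at least $3$ with $k$ pairwise edge-disjoint hamiltonian cycles has at least $k^3$ hamiltonian cycles, and this is best possible.
\end{observation}

\subsection{Graphs of larger order and simple graphs}
\label{sub:simple}

The graph $kK_3$ has only three vertices. We now show that once the order exceeds $k$, the number of decompositions is exponential in $k^2$.

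\begin{theorem}\label{thm:large}
Let $k\ge2$ and let $G$ be a decomposable $2k$-regular graph of order $n$.
\begin{enumerate}
\item If $n\ge k+1$, then $d(G)\ge2^{\binom k2+1}$.
\item If $G$ is bipartite and $n\ge2k$, then $d(G)\ge2^{k(k-1)+1}$.
\end{enumerate}
The conditions on $n$ hold whenever $G$ is simple.
\end{theorem}

\begin{proof}
Put $t=\binom k2$ in the first case and $t=k(k-1)$ in the second. Let $v$ be any vertex and $\mathcal D$ any hamiltonian decomposition. Give the cycles of $\mathcal D$ the colours $1,\dots,k$, and let $\mathcal F$ be the family of all hamiltonian colourings which agree with this colouring on $E_v$. By Theorem~\ref{thm:parity}, $\mathcal F$ satisfies the hypothesis of Lemma~\ref{lem:count}, so $|\mathcal F|\ge2^t$. Every hamiltonian cycle meets $E_v$, so distinct members of $\mathcal F$ give distinct decompositions. Hence at least $2^t$ decompositions induce the same partition of $E_v$ into pairs as $\mathcal D$ does.

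In particular, $G$ has two distinct decompositions $\mathcal D_1$ and $\mathcal D_2$. A decomposition is determined by the partitions into pairs which it induces at all vertices, so there is a vertex $u$ at which $\mathcal D_1$ and $\mathcal D_2$ induce different partitions. Applying the previous paragraph at $u$, once to $\mathcal D_1$ and once to $\mathcal D_2$, we obtain two disjoint sets of at least $2^t$ decompositions each. The last sentence of the theorem holds because a simple $2k$-regular graph has at least $2k+1$ vertices.
\end{proof}

Let $s(k)$ be the minimum of $d(G)$ over all decomposable simple $2k$-regular graphs $G$. The complete graph $K_{2k+1}$ is decomposable (see Section~\ref{sub:sharp}), and its edges have only $k^{k(2k+1)}$ colourings altogether. Hence:

\begin{observation}\label{obs:simple}
For every $k\ge2$ we have $2^{\binom k2+1}\le s(k)\le k^{k(2k+1)}$. In particular, $\log s(k)=k^{2+o(1)}$.
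\end{observation}

The number of hamiltonian cycles also becomes exponential.

\begin{observation}
Let $k\ge2$. A graph of order at least $k+1$ with $k$ pairwise edge-disjoint hamiltonian cycles has at least $k\,2^{(k-1)/2}$ hamiltonian cycles.
\end{observation}

\begin{proof}
Consider the family $\mathcal F$ from the proof of Theorem~\ref{thm:large} for the union of the $k$ cycles. Let $h_c$ be the number of cycles which occur as the class of colour $c$ in a member of $\mathcal F$. Then $h_1\cdots h_k\ge|\mathcal F|\ge2^{\binom k2}$. Cycles counted for different colours differ at $v$, so there are at least $h_1+\dots+h_k$ hamiltonian cycles. The inequality of arithmetic and geometric means completes the proof.
\end{proof}

\subsection{Sharpness of the parity theorem}
\label{sub:sharp}

Not a single further edge may be prescribed in Theorem~\ref{thm:parity}, even in simple graphs. To show this we use Walecki's decomposition of the complete graph, see~\cite{Al08}. The edges we prescribe are modelled on the known critical sets of back-circulant Latin squares, which consist of two opposite corners~\cite{CR78}.

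\begin{theorem}\label{thm:sharp}
Let $k\ge2$. Let $G=K_{2k+1}$ and $t=\binom k2$, or let $G=K_{2k,2k}$ and $t=k(k-1)$. Then there are a vertex $v$, a set $P\subseteq E(G-v)$ with $|P|=t$, and a colouring of $E_v\cup P$ which extends to exactly one hamiltonian colouring of $G$.
\end{theorem}

\begin{proof}
First let $G=K_{2k+1}$, with vertices $v,0,1,\dots,2k-1$. We call $i+j$ the \emph{weight} of an edge $ij$ of $G-v$, and give this edge the colour $c\in[k]$ for which
\begin{equation}\label{eq:colour}
i+j\equiv k+2c-2\quad\text{or}\quad i+j\equiv k+2c-1\pmod{2k}.
\end{equation}
One of these two residues is odd and contributes a perfect matching of $G-v$. The other is even and contributes a matching which misses exactly the two vertices $i$ with $2i$ congruent to it. The union of the two matchings is connected, since the reflections $i\mapsto a-i$ and $i\mapsto a+1-i$ of $\mathbb Z_{2k}$ compose to $i\mapsto i+1$. So each colour class is a hamiltonian path of $G-v$, and each vertex of $G-v$ is an end of exactly one of these paths. Closing the paths through $v$ gives a hamiltonian colouring $\varphi$ of $G$.

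Let $P$ consist of the edges of $G-v$ of weight at most $k-1$ or at least $3k$. There are $\lfloor k^2/4\rfloor$ edges of the first kind. The substitution $i\mapsto2k-1-i$ turns those of the second kind into the edges of weight at most $k-2$, of which there are $\lfloor(k-1)^2/4\rfloor$. Thus $|P|=\binom k2$. Put $R=E(G-v)\setminus P$. The weights in $R$ lie between $k$ and $3k-1$, so the edges of $R$ to which $\varphi$ gives colour $c$ are exactly those of weight $k+2c-2$ or $k+2c-1$. Denote this set by $R_c$.

Let $\psi$ be a hamiltonian colouring which agrees with $\varphi$ on $E_v\cup P$, and let $R'_c$ be the set of edges of $R$ to which $\psi$ gives colour $c$. Every vertex has the same degree in $R'_c$ as in $R_c$. The two sets therefore have the same size and the same total weight. Every edge of $R_1$ has smaller weight than every edge of $R\setminus R_1$, so any other subset of $R$ of size $|R_1|$ has larger total weight. Hence $R'_1=R_1$. Removing $R_1$ and repeating the argument yields $R'_2=R_2$, and so on. Thus $\psi=\varphi$.

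Now let $G=K_{2k,2k}$, with parts $\{a_0,\dots,a_{2k-1}\}$ and $\{b_0,\dots,b_{2k-1}\}$. Give the edge $a_ib_j$ the weight $i+j$ and colour it according to~\eqref{eq:colour}. Each colour class is 2-regular, and in it $a_i$ and $a_{i+1}$ have a common neighbour for every $i$, so it is a hamiltonian cycle. There are $\binom{k+1}2$ edges of weight at most $k-1$ and $\binom k2$ edges of weight at least $3k$. Exactly $k$ of these $k^2$ edges are incident with $v=a_0$; let $P$ consist of the other $k(k-1)$. The weights in $E(G-v)\setminus P$ again lie between $k$ and $3k-1$, and the argument of the preceding paragraph applies unchanged.
\end{proof}

\subsection{Remarks on the bounds}
\label{sub:remarks}

Table~\ref{table:bounds} compares the lower bounds on $d(G)$ for small $k$. For simple graphs both of our bounds apply, and the one from Theorem~\ref{thm:large} is the larger for every $k\ge9$.

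\begin{table}[htb]
\centering
\small
\begin{tabular}{crrr}
\toprule
$k$ & Thomason~\cite{Th78} & Theorem~\ref{thm:exact} ($n\ge3$) & Theorem~\ref{thm:large} ($n\ge k+1$)\\
\midrule
2 & 4 & 4 & 4\\
3 & 28 & 36 & 16\\
4 & 280 & 576 & 128\\
5 & 3 640 & 14 400 & 2 048\\
6 & 58 240 & 518 400 & 65 536\\
7 & 1 106 560 & 25 401 600 & 4 194 304\\
8 & 24 344 320 & 1 625 702 400 & 536 870 912\\
9 & 608 608 000 & 131 681 894 400 & 137 438 953 472\\
10 & 17 041 024 000 & 13 168 189 440 000 & 70 368 744 177 664\\
\bottomrule
\end{tabular}
\caption{Lower bounds on the number of hamiltonian decompositions of a decomposable $2k$-regular graph of order $n$. The bound from Theorem~\ref{thm:exact} is attained for every $k$.}
\label{table:bounds}
\end{table}

While Theorem~\ref{thm:exact} settles $(\mathfrak D)$ in Thomason's setting, we have not determined the minimum for simple graphs: the exponents in Observation~\ref{obs:simple} differ by a factor of order $\log k$. By Theorem~\ref{thm:sharp}, this gap cannot be closed by raising the threshold in Theorem~\ref{thm:parity}. Nor can the lower bound be raised for trees with arbitrary degrees. Indeed, if every edge of $K_k$ is doubled, then the resulting graph has exactly $2^{\binom k2}$ colourings in which, for each $c$, colour $c$ forms a spanning star centred at the $c$-th vertex. Whether $\log s(k)$ has order $k^2\log k$ remains open.

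\begin{thebibliography}{10}

\bibitem{Al08}
B.~Alspach. The wonderful Walecki construction. \emph{Bulletin of the Institute of Combinatorics and its Applications}, 52:7--20, 2008.

\bibitem{Be86}
K.A. Berman. Parity results on connected $f$-factors. \emph{Discrete Mathematics}, 59:1--8, 1986.

\bibitem{CE99}
K.~Cameron and J.~Edmonds. Some graphic uses of an even number of odd nodes. \emph{Annales de l'Institut Fourier}, 49:815--827, 1999.

\bibitem{CR78}
D.~Curran and G.H.J. van Rees. Critical sets in Latin squares. In \emph{Proceedings of the Eighth Manitoba Conference on Numerical Mathematics and Computing}, pages 165--168, 1978.

\bibitem{GLS17}
R.~Glebov, Z.~Luria, and B.~Sudakov. The number of Hamiltonian decompositions of regular graphs. \emph{Israel Journal of Mathematics}, 222:91--108, 2017.

\bibitem{Ka85}
G.~Kalai. Hyperconnectivity of graphs. \emph{Graphs and Combinatorics}, 1:65--79, 1985.

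\bibitem{KNN16}
G.~Kalai, E.~Nevo, and I.~Novik. Bipartite rigidity. \emph{Transactions of the American Mathematical Society}, 368:5515--5545, 2016.

\bibitem{Sl69}
N.J.A. Sloane. Hamiltonian cycles in a graph of degree 4. \emph{Journal of Combinatorial Theory}, 6:311--312, 1969.

\bibitem{Th78}
A.G. Thomason. Hamiltonian cycles and uniquely edge colourable graphs. \emph{Annals of Discrete Mathematics}, 3:259--268, 1978.

\bibitem{WW87}
N.~White and W.~Whiteley. The algebraic geometry of motions of bar-and-body frameworks. \emph{SIAM Journal on Algebraic and Discrete Methods}, 8:1--32, 1987.

\end{thebibliography}

\end{document}
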